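# Convergent cluster approximations for epidemic dynamics on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hierarchy of cluster approximations for the continuous-time susceptible-infected-susceptible (SIS) model and prove that it converges geometrically, even at the epidemic threshold. On regular trees of large degree $d$, level $m$ has at most $8^m$ unknowns and reproduces the prevalence with error $O((C/d)^m)$, uniformly in time and across the transition. Near the disease-free state the hierarchy derives from a saddle-point principle. This yields rigorous upper and lower bounds on the threshold. They converge geometrically on all regular trees of degree at least 6 and on a class of heterogeneous graphs, with or without short loops.

## 1. Introduction

Stochastic dynamics on a graph rarely admits closed equations for local probabilities. The usual remedy is to follow small clusters of sites and neglect correlations beyond them. The SIS epidemic is a standard test of this strategy, because reinfection creates correlations even on a tree [2].

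Pelizzola and Pretti [1] placed four such schemes within Kikuchi's cluster variational method: mean field (P), the pair approximation (PQ), a generalized diamond approximation (PQR) and the star approximation (M). Their simulations show the accuracy improving in this order, but they give no error bound. They observe that the schemes disagree increasingly near the epidemic threshold. They also prove that PQR, their best compromise between cost and accuracy, collapses to PQ in continuous time.

More accurate methods have appeared since. Matrix-product forms of the dynamic cavity equations [3, 4] perform very well numerically, although the required bond dimension grows near the threshold [4]. Cantwell and Moore [5] add memory to the pair approximation, and expect their hierarchy to remain inexact in the limit. Mann and Dobson [6] solve a fixed-period SIS model inside balls, at a cost doubly exponential in the radius. The accuracy of these methods is assessed by simulation. To our knowledge, none has a proved convergence rate at the threshold.

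Here we give a continuous-time hierarchy that has such a rate. Its first level is P, and its second has the same linearization as PQ. Theorem 1 controls the full nonlinear evolution, transient and stationary, on regular trees of large degree. Theorems 2 and 3 treat the linearized evolution and the threshold on a much wider class of graphs. There, each level also computes a bound on its own error.

Section 2 defines the approximations, states the theorems and discusses their antecedents. Section 3 works out examples and costs, and Section 4 lists what remains open. The proofs are in Appendices A–C.

## 2. Cluster approach

### 2.1. The reference model

Consider a connected graph of bounded degree with bounded rates. An infected site $a$ recovers at rate $\mu_a>0$ and infects a susceptible neighbor $j$ at rate $\beta_{aj}=\beta_{ja}$. We put $\beta_{aj}=0$ when $a$ and $j$ are not neighbors. Let $\xi_t$ be the infected set, and $\xi_t^a$ the process started from $\{a\}$. We use the standard consequences of the graphical construction [7]: monotonicity, additivity, self-duality and domination by a branching process.

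Write $A+j=A\cup\{j\}$, $A-a=A\setminus\{a\}$ and $D(A)=\sum_{a\in A}\mu_a$. For finite $A$, the moments $\varphi_t(A)=\mathbb P(A\subseteq\xi_t)$ satisfy $\dot\varphi=\mathcal L\varphi$, where

$$
(\mathcal L\varphi)(A)=-D(A)\varphi(A)+\sum_{a\in A}\sum_j\beta_{aj}\,[\varphi(A-a+j)-\varphi(A+j)]. \tag{1}
$$

The *span* $s(A)$ is the least number of vertices in a connected subgraph containing $A$. The sets occurring in (1) have spans that differ from $s(A)$ by at most one.

### 2.2. Cumulant formalism and specific approximations

Suppose the graph is a tree. For a finite subtree $T$ and a set $A\subseteq T$ of *marked* sites, define the tree cumulant (compare [8])

$$
k(T,A)=\sum_S(-1)^{|S|}\prod_C\varphi(A\cap C). \tag{2}
$$

Here $S$ runs over sets of edges of $T$, $C$ runs over the components left after deleting $S$, and $\varphi(\emptyset)=1$. Möbius inversion gives

$$
\varphi(A)=\sum_S\prod_C k(C,A\cap C). \tag{3}
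$$

If $|T|\ge2$ and some leaf is unmarked, the terms of (2) cancel in pairs. The remaining cumulants have $T$ equal to the smallest subtree containing $A$. They are obtained from the moments by a change of variables that is triangular in the span.

The **level-$m$ approximation** keeps the exact equations for the cumulants with $|T|\le m$, and sets $k(T,A)=0$ for $|T|>m$. Level 1 is the P approximation.

On the $d$-regular tree we take $\mu_a=1$, $\beta_{aj}=\beta>0$ on edges, and $q=d-1$. With $\rho$ the prevalence and $k$ the covariance of two neighbors, level 2 reads

$$
\dot\rho=-\rho+\beta d(\rho-\rho^2-k),\qquad
\dot k=-2(1+\beta q\rho)k+2\beta(1-\rho)[\rho(1-\rho)-k].
$$

The equations for every level are given in Appendix A.2.

**Theorem 1.** *On the $d$-regular tree, infect the sites independently with probability $\rho_0\in(0,1]$. Put $L=\max(1,\beta d)$ and assume $\beta\le2^{-13}L^{-2}$. For every $m\ge2$, the level-$m$ solution exists for all times, and its prevalence $\rho_m(t)$ lies in $(0,1]$ and satisfies*

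$$
\sup_{t\ge0}|\rho_m(t)-\rho(t)|\le\frac4{\rho_0}\,(2^{11}L\beta)^m. \tag{4}
$$

Fix $L_0\ge2$ and $d\ge2^{13}L_0^3$. The error is then at most $4\rho_0^{-1}(2^{11}L_0^2/d)^m$ for all $\beta\le L_0/d$. This range contains the subcritical phase, the threshold and an interval of the endemic phase. Taking $\rho_0=1$ and $t\to\infty$ bounds the error in the stationary prevalence.

At the threshold the prevalence relaxes at a vanishing rate, so a direct stability estimate would give an error that grows with time. The proof avoids this by working with $\log\rho$ and $k/\rho$.

### 2.3. Variational formalism near the disease-free state

Products of moments are of second order near the disease-free state. The linearized level-$m$ closure is therefore simply

$$
\varphi(A)=0\qquad\text{for }s(A)>m. \tag{5}
$$

This prescription makes sense on any graph.

We now assume that a group $\Gamma$ of automorphisms preserves the rates and acts freely on the vertices, with $N<\infty$ orbits. This includes Cayley graphs, which may have short loops. It also includes the universal cover of any finite network with heterogeneous rates, which is the tree implicitly used by pair and cavity methods.

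All infection rates are multiplied by a common parameter $\lambda$. The threshold $\lambda_c$ is the supremum of the values for which every single infection dies out almost surely. We define

$$
f_a(t)=\mathbb E|\xi_t^a|,\qquad r=\lim_{t\to\infty}t^{-1}\log\max_af_a(t).
$$

By additivity, $\max_af_a$ is submultiplicative. Hence the limit exists and is also an infimum. By self-duality, $f$ is the single-site part of the solution $\sum_i\mathbb P(A\subseteq\xi_t^i)$ of (1). Let $f^{(m)}$ be its approximation under (5).

The matrix $\beta_{aj}/\sqrt{\mu_a\mu_j}$ defines two numbers, both proportional to $\lambda$:

- $\alpha$, its norm on square-summable functions;
- $R_0$, its largest eigenvalue on $\Gamma$-invariant functions, which is the mean-field reproduction number.

We work throughout in the range $\alpha<1$. On the regular tree $\alpha=2\beta\sqrt q$ and $R_0=\beta d$, so this range can extend well beyond the threshold.

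Let $F$ contain one vertex from each orbit. For invariant functions of nonempty finite sets, put

$$
{\sum_A}'=\sum_{i\in F}\sum_{A\ni i}\frac1{|A|},\qquad
\langle\varphi,\psi\rangle={\sum_A}'\varphi(A)\psi(A),
$$

$$
\|\varphi\|_D^2=\langle\bar\varphi,D\varphi\rangle,\qquad
\|\varphi\|_*^2=\langle\bar\varphi,D^{-1}\varphi\rangle .
$$

We write $\varphi=x+\psi$, where $x\in\mathbb R^N$ is the single-site part and $\psi$ lives on sets with $|A|\ge2$. With $J(A)=(-1)^{|A|-1}$, the variational functional is

$$
\mathcal F_z[\varphi]=\langle J\varphi,(\mathcal L-z)\varphi\rangle,\qquad z\ge0. \tag{6}
$$

Given $x$, let $\varphi^x=x+\psi$ be the solution, with finite $D$-norm, of $(\mathcal L-z)\varphi=0$ on sets with $|A|\ge2$. The single-site part of $(\mathcal L-z)\varphi^x$ defines an $N\times N$ matrix, and we denote it by $\Omega(z)x$. The same construction under (5) is a finite linear problem, and defines $\varphi_m^x$ and $\Omega_m(z)$.

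The *residual* $R^x$ is the restriction of $(\mathcal L-z)\varphi^x_m$ to $|A|\ge2$. It is supported on sets of span $m+1$. Splitting it according to the parity of $|A|$, we define two more matrices by

$$
x\cdot\Omega_m^+x=x\cdot\Omega_mx+\frac{\|R^x_{\rm odd}\|_*^2}{1-\alpha},\qquad
x\cdot\Omega_m^-x=x\cdot\Omega_mx-\frac{\|R^x_{\rm even}\|_*^2}{1-\alpha}. \tag{7}
$$

Finally, put

$$
\theta=\frac{4\alpha^2}{(1-\alpha)^2+4\alpha^2}<1,\qquad
\Delta_1=\frac{\alpha^2}{1-\alpha},\qquad
\Delta_m=\frac{4\alpha^4\theta^{m-2}}{(1-\alpha)^3}\quad(m\ge2).
$$

**Theorem 2.** *Let $\alpha<1$, $z\ge0$ and $m\ge1$.*

*(a) The matrices above are well defined and symmetric, and*

$$
x\cdot\Omega(z)x=\max_{\psi_{\rm odd}}\ \min_{\psi_{\rm even}}\ \mathcal F_z[x+\psi].
$$

*As quadratic forms,*

$$
\Omega_m^-\le\Omega\le\Omega_m^+,\qquad \Omega_m^+-\Omega_m^-\le\Delta_mD. \tag{8}
$$

*(b) If $z>r$, then $\int_0^\infty e^{-zt}f(t)\,dt=-\Omega(z)^{-1}\mathbf 1$. If also $g=\|D^{1/2}\Omega(z)^{-1}D^{1/2}\|$ satisfies $g\Delta_m<1$, then*

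$$
\int_0^\infty e^{-2zt}\|f^{(m)}-f\|_D^2\,dt\le\Big(\frac{g\Delta_m}{1-g\Delta_m}\Big)^2\int_0^\infty e^{-2zt}\|f\|_D^2\,dt .
$$

Let $\lambda_m^-$ be the smallest $\lambda$ at which $\Omega_m^+(0)$ is not negative definite. Define $\lambda_m^+$ in the same way from $\Omega_m^-(0)$.

**Theorem 3.** *(a) If $\alpha<1$ at $\lambda_c$, then $\lambda_c$ is the smallest $\lambda$ at which $\Omega(0)$ is not negative definite. Otherwise no such value exists in the range $\alpha<1$. Consequently, whenever these numbers exist,*

$$
\lambda_m^-\le\lambda_c\le\lambda_m^+ .
$$

*(b) Suppose that $\alpha<1$ and $\eta=2-R_0-\alpha>0$ at some $\bar\lambda>\lambda_c$. For $\lambda\le\bar\lambda$, the matrix $\Omega(0)$ is then negative definite exactly when $\lambda<\lambda_c$. For all large $m$,*

$$
|\log(\lambda_m^\pm/\lambda_c)|\le2\Delta_m/\eta,
$$

*with $\Delta_m$ evaluated at $\bar\lambda$. Such a $\bar\lambda$ exists whenever $\alpha/R_0\le0.3$.*

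### 2.4. Related works

The matrix $\Omega_1(0)$ is the linearized P approximation. On a tree, level 2 gives

$$
\varphi(\{a,j\})=\frac{\beta_{aj}(x_a+x_j)}{\mu_a+\mu_j+2\beta_{aj}}
$$

for neighbors $a,j$. Thus $\Omega_2(0)$ yields the pair threshold of Mata and Ferreira [9], which by [1] is also the continuous-time PQ and PQR threshold. The higher levels are not Kikuchi approximations, and (6) differs from the free energy of [1].

Rigorous estimates for mean field on finite time intervals are given in [10]. Steady-state corrections are known under stability hypotheses [11]. Weighted bounds on correlation hierarchies are a familiar tool in kinetic theory [12]. Theorem 1 instead gives convergence in the cluster size on a fixed graph, for all times and at marginal stability. Cho [13] obtains rigorous numerical bounds for the lattice contact process by convex optimization. The classical threshold bounds on trees are due to Pemantle [14].

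Several ingredients of our proofs are borrowed.

- Cumulants indexed by edge deletions come from algebraic statistics [8].
- The antisymmetric coupling in (B.1) is the cubic vertex of Reggeon field theory [16].
- Resolvent bounds based on the parity of the particle number appear in [17], and saddle-point principles for nonreversible chains in [18].
- The decay estimate in Appendix B.3 is of Combes–Thomas type [19].
- The relation between growth rate and survival is known on transitive or Cayley graphs [20]. We prove the version that we need.

## 3. Test models

All statements in this section are analytic.

**Regular trees.** Here $N=1$, and we use $\beta$ as the parameter. Pemantle [14, Theorem 2.2] proved

$$
\frac1q\le\beta_c\le\frac{\sqrt{9+16/(q-1)}-1}{2(q+1)}<\frac1{q-1}. \tag{9}
$$

This gives $\alpha<1$ at $\beta_c$ for every $d\ge6$. For $d=6$ it gives $\alpha<0.98$, and for $d\ge7$ one has $2\sqrt q\le q-1$.

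Wu [15] proved, for $d\ge5$, that $\int_0^\infty f\,dt$ diverges with exponent 1 as $\beta\uparrow\beta_c$. This integral equals $-1/\Omega(0)$, and $\Omega(0)$ is analytic in $\beta$ (Appendix B.1). Its zero at $\beta_c$ is therefore simple. By (8), **the bounds $\beta_m^\pm$ converge geometrically to $\beta_c$ for every $d\ge6$.**

Level 3 can be solved by hand. Take $x=1$ and $z=0$, and let $p,p',p''$ be the amplitudes of the marked paths ●●, ●○● and ●●●. Equation (1) gives

$$
(1+\beta)p=\beta+\beta q(p'-p''),\qquad p'=\beta(p-p''),\qquad(3+4\beta)p''=2\beta(p+p').
$$

With $K=3+4\beta+2\beta^2$, the solution is

$$
p=\frac{\beta}{1+\beta-\beta^2q/K},\qquad p'=\frac{\beta(3+2\beta)p}K,\qquad p''=\frac{2\beta(1+\beta)p}K,
$$

and $\Omega_3=\beta d(1-p)-1$. The residual lives on five shapes.

| Shape | Copies per vertex | Residual |
|---|---|---|
| ●○○● | $dq^2/2$ | $2\beta p'$ |
| ●●○● | $dq^2$ | $\beta(p'+p'')$ |
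| ●●●● | $dq^2/2$ | $2\beta p''$ |
| three-leaf star, center unmarked | $dq(q-1)/6$ | $3\beta p''$ |
| three-leaf star, center marked | $dq(q-1)/6$ | $3\beta p''$ |

Hence

$$
\|R_{\rm odd}\|_*^2=\beta^2dq\big[\tfrac q3(p'+p'')^2+\tfrac{q-1}2p''^2\big],
$$

$$
\|R_{\rm even}\|_*^2=\beta^2dq\big[q(p'^2+\tfrac12p''^2)+\tfrac{3(q-1)}8p''^2\big].
$$

As an example, take $d=17$. Theorem 3(b) applies with $\bar\beta=0.064$.

- At $\beta=0.06253$, we have $\Omega_3\approx-7.0\times10^{-4}$ and $\Omega_3^+-\Omega_3\approx5.1\times10^{-4}$.
- At $\beta=0.06263$, we have $\Omega_3\approx8.0\times10^{-4}$ and $\Omega_3-\Omega_3^-\approx6.2\times10^{-4}$.

Therefore

$$
0.06253<\beta_c<0.06263 .
$$

This interval is about fourteen times narrower than the one given by (9), which is $[0.0625,\,0.06391]$.

**Heterogeneous graphs.** Consider a finite network with uniform rates and degrees between $d_{\min}$ and $d_{\max}$. On its universal cover, $\alpha/R_0\le2\sqrt{d_{\max}-1}/d_{\min}$. Theorem 3(b) thus applies whenever $d_{\min}\ge7\sqrt{d_{\max}}$.

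Short loops are allowed as well. If each site lies in $n$ triangles, joined in a treelike way, then $\alpha/R_0=(1+2\sqrt{2n-2})/(2n)$. This is below $0.3$ for $n\ge25$.

**Computational complexity.** Counting connected sets shows that the linear level $m$ has at most $N(2ed_{\max})^m$ unknowns. In all the cases above, locating the threshold within $\varepsilon$ therefore requires linear systems of size polynomial in $1/\varepsilon$.

On a regular tree, symmetry reduces the unknowns to isomorphism classes of marked trees. There are at most $8^m$ of these, whatever the degree. At fixed $\beta d$ and $\rho_0$ and for large $d$, Theorem 1 reaches accuracy $\varepsilon$ with $\varepsilon^{-O(1/\log d)}$ differential equations. Direct simulation needs of order $\varepsilon^{-2}$ independent samples.

## 4. Conclusions

The numerical results of [1] suggest that enlarging the clusters improves the accuracy systematically. For the continuous-time SIS model we have constructed a hierarchy for which this is a theorem, with a geometric rate that persists at the critical point. Its linearization gives two-sided bounds on the threshold, and its first two linear levels are the mean-field and pair theories.

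The results have definite limits. The constants in Theorem 1 are crude, and require degrees of order $10^4$ near the threshold. Theorems 2 and 3 reach moderate degrees, but do not give the endemic prevalence. Regular trees of degree 3, 4 and 5 are not covered at the threshold, and neither are asymmetric rates or parallel updates. An error bound for the nonlinear hierarchy under the sole condition $\alpha<1$ remains open.

## Appendix A. Details of the cumulant hierarchy

### A.1. Uniqueness

**Lemma 1.** *Let $\varphi_t$ solve (1) on nonempty sets, with $\varphi_0=0$. Suppose that on each bounded time interval $|\varphi_t(A)|\le K^{s(A)}$ for some $K\ge1$. Then $\varphi\equiv0$.*

*Proof.* Put $u_n(t)=\sup_{s(A)\le n}|\varphi_t(A)|$. Since $|A|\le s(A)$, equation (1) gives $u_n(t)\le cn\int_0^tu_{n+1}$, with $c$ independent of $n$. Iterating $p$ times,

$$
u_n(t)\le\binom{n+p-1}p(ct)^pK^{n+p}\le(2K)^n(2cKt)^p .
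$$

This tends to zero as $p\to\infty$ for $t<1/(2cK)$. The argument can be repeated on successive intervals. ∎

### A.2. Evolution equations

Consider a homogeneous state on the $d$-regular tree. Let $T$ have $n\ge1$ edges, with all its leaves marked.

Suppose an edge splits $T$ into $T'$ and $T''$. The terms of (2) in which this edge is deleted sum to $-k(T',A\cap T')\,k(T'',A\cap T'')$. The terms in which it is kept therefore sum to

$$
k(T,A)+k(T',A\cap T')\,k(T'',A\cap T''). \tag{A.1}
$$

Now differentiate (2) using (1). Recoveries give $-|A|k(T,A)$. For the infection term of a pair $(a,j)$, abbreviate

$$
k(\cdot,\nabla A)=k(\cdot,A-a+j)-k(\cdot,A+j).
$$

If $j\notin T$, this term is a sum over the edge deletions of $T+j$ that keep the edge $aj$. By (A.1) it equals $\beta$ times

$$
k(T+j,\nabla A)+\rho\,[k(T,A-a)-k(T,A)].
$$

If $j\in T$, let the edge $aj$ split $(T,A)$ into $(T_a,A_a)$ and $(T_j,A_j)$. The terms that keep this edge are evaluated by (A.1). Those that delete it give $-k(T_j,A_j)$ times the preceding expression for $T_a$. The total is $\beta I_{aj}$, where

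$$
\begin{aligned}
I_{aj}={}&k(T,\nabla A)-k(T_a+j,\nabla A_a)\,k(T_j,A_j)\\
&+[k(T_a,A_a-a)-k(T_a,A_a)]\,[k(T_j,A_j+j)-\rho\,k(T_j,A_j)].
\end{aligned}
$$

Put $\ell=\beta d$ and $y=\log\rho$. On trees with at least one edge put $v=k/\rho$, and let $v_2$ be the value of $v$ on a single edge. Let $d_a=d-\deg_Ta\ge0$, and let $j_a$ be any neighbor of $a$ outside $T$. The equations become

$$
\dot y=-1+\ell(1-\rho-v_2), \tag{A.2}
$$

$$
\begin{aligned}
\dot v(T,A)={}&-(|A|+\dot y)\,v(T,A)+\beta\rho\sum_{a\in A}d_a[v(T,A-a)-v(T,A)]\\
&+\beta\sum_{a\in A}d_a\,v(T+j_a,\nabla A)+\beta\sum_{a\in A}\ \sum_{j\in T,\ j\sim a}I_{aj}/\rho .
\end{aligned} \tag{A.3}
$$

We need two facts about the last sum.

1. It contains at most $2|A|$ pairs $(a,j)$. Indeed $\sum_{a\in T}(\deg_Ta-2)=-2$, and unmarked vertices have degree at least 2.
2. Each $I_{aj}/\rho$ is a sum of at most eight terms. Each term is $\pm\rho^i$, with $0\le i\le2$, times at most two factors $v$. These factors live on subtrees of $T$ having $n-1$ or $n$ edges in total. No negative power of $\rho$ occurs, because if $T_j=\{j\}$ then $j$ is a leaf of $T$ and is marked.

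### A.3. Bounds on the cumulants

Put

$$
w=64\beta,\qquad W=\frac1{16L},\qquad \sigma=\frac wW=2^{10}L\beta .
$$

The hypothesis of Theorem 1 says that $\sigma\le1/(8L)$. In particular $Lw\le1/128$.

We claim that every level satisfies, for all $t$,

$$
\rho_m\le1,\qquad|v(T,A)|\le w^n. \tag{A.4}
$$

This holds initially, since $v=0$. Within the region (A.4) we have $\dot y\ge-1-Lw$. As $|A|\ge2$,

$$
|A|+\dot y\ge\tfrac12|A|(1-Lw). \tag{A.5}
$$

On the boundary $\rho_m=1$, we have $\dot y\le-1+Lw<0$. On a boundary where $v(T,A)=w^n$, the second term of (A.3) is nonpositive. The third is at most $2L|A|w^{n+1}$. The fourth is at most $16\beta|A|w^{n-1}=|A|w^n/4$. Hence

$$
\dot v(T,A)\le-|A|w^n\big(\tfrac14-\tfrac52Lw\big)<0 .
$$

The boundary $v(T,A)=-w^n$ is treated in the same way. The region is therefore invariant. Since $\dot y$ is bounded there, the solution is global.

Each component has a derivative bounded independently of $m$. Along a subsequence, the levels thus converge locally uniformly in time to a solution of the untruncated equations that obeys (A.4). By (3), its moments solve (1) and satisfy $|\varphi(A)|\le2^{s(A)}$. Lemma 1 identifies it with the exact solution. So **the exact cumulants also obey (A.4).**

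### A.4. Proof of Theorem 1

Let $\delta$ denote the level-$m$ value minus the exact value, and put

$$
X(t)=\max_{2\le|T|\le m}\frac{|\delta v(T,A)|}{W^{n}},\qquad \epsilon=(2\sigma)^m .
$$

From (A.2), $\delta\dot y=-\ell(\delta\rho+\delta v_2)$, where $|\delta v_2|\le WX$. From (A.3),

$$
\begin{aligned}
\delta\dot v={}&-(|A|+\dot y_m)\,\delta v-v\,\delta\dot y+\beta\rho_m\sum_ad_a[\delta v(T,A-a)-\delta v(T,A)]\\
&+\beta\,\delta\rho\sum_ad_a[v(T,A-a)-v(T,A)]+\beta\sum_ad_a\,\delta v(T+j_a,\nabla A)+\beta\sum_{a,j}\delta(I_{aj}/\rho).
\end{aligned}
$$

Take a component that attains $X$, and multiply by its sign and by $W^{-n}$. By (A.4) and (A.5), the six terms are bounded above, in order, by:

1. $-\tfrac12|A|(1-Lw)X$;
2. $L\sigma^n(|\delta\rho|+WX)$;
3. $0$;
4. $2L|A|\sigma^n|\delta\rho|$;
5. $2LW|A|X$ if $|T|<m$, and $2LW|A|\sigma^m$ if $|T|=m$;
6. $\tfrac12|A|(\sigma X+\sigma^n|\delta\rho|)$.

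For the last bound, each of the at most $16|A|$ terms changes by at most $2XW^{n-1}+2|\delta\rho|w^{n-1}$.

Now use $2\le|A|\le n+1$, $LW=1/16$, $\sigma\le1/8$ and $(n+1)\sigma^n\le2\sigma$. For the upper right derivative of $X$ we obtain

$$
\dot X\le-\tfrac12X+6L\sigma|\delta\rho|+\epsilon. \tag{A.6}
$$

Let $Y=\sup_t|\delta\rho|\le1$. Since $X(0)=0$, (A.6) gives $X\le12L\sigma Y+2\epsilon$. Consequently

$$
2\ell WX\le b:=\tfrac32L\sigma Y+\tfrac14\epsilon\le\tfrac12 .
$$

Consider $\Psi=|\delta y|+2\ell WX$. The quantities $\delta y$ and $\delta\rho$ have the same sign. Wherever $\delta\rho\neq0$, (A.6) therefore gives

$$
\dot\Psi\le-\ell\Big[\big(1-\tfrac34\sigma\big)|\delta\rho|-\frac{\epsilon}{8L}\Big].
$$

Thus $\Psi$ decreases whenever $|\delta\rho|\ge\epsilon$.

Suppose $|\delta\rho(t)|>\epsilon$, and let $t_0<t$ be the last earlier time at which $|\delta\rho|=\epsilon$. On $[t_0,t]$ the sign of $\delta\rho$ is constant and $\Psi$ decreases. Hence

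$$
|\delta y(t)|\le|\delta y(t_0)|+b .
$$

Self-duality gives $\rho(t)=\mathbb E[1-(1-\rho_0)^{|\xi_t^a|}]$. This lies between $\rho_0$ times the survival probability at time $t$ and that probability itself. Survival probabilities decrease with time, so $\rho(t)/\rho(t_0)\le1/\rho_0$.

If $\delta\rho>0$, then $\rho_m(t)/\rho(t)\le e^b(1+\epsilon/\rho(t_0))$, which gives $\delta\rho(t)\le2b+2\epsilon/\rho_0$. If $\delta\rho<0$, then $\rho_m(t)/\rho(t)\ge e^{-b}(1-\epsilon/\rho(t_0))$, which gives $|\delta\rho(t)|\le b+\epsilon/\rho_0$. In all cases

$$
Y\le2b+\frac{2\epsilon}{\rho_0}\le\frac38Y+\frac{5\epsilon}{2\rho_0}.
$$

Therefore $Y\le4\epsilon/\rho_0$, which is (4). ∎

## Appendix B. Details of the variational bounds

### B.1. Structure of the generator

For any nonnegative invariant kernel $c$ on nonempty finite sets,

$$
{\sum_A}'\sum_Bc(A,B)={\sum_B}'\sum_Ac(A,B).
$$

To see this, put $h(i,j)=\sum_{A\ni i,\,B\ni j}c(A,B)/(|A||B|)$. Invariance and freeness give $\sum_{i\in F}\sum_jh(i,j)=\sum_{j\in F}\sum_ih(i,j)$, which is the claim.

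Define

$$
E(A)=\sum_{a,j\in A}\beta_{aj},\qquad
(H\varphi)(A)=\sum_{a\in A,\,j\notin A}\beta_{aj}\varphi(A-a+j),
$$

$$
(U\varphi)(A)=\sum_{a\in A,\,j\notin A}\beta_{aj}\varphi(A+j).
$$

The summation rule shows that $H$ is symmetric and that $(U^{\mathsf T}\varphi)(A)=\sum_{a,j\in A}\beta_{aj}\varphi(A-a)$. Separating the cases $j\in A$ and $j\notin A$ in (1) gives

$$
\mathcal L=(H-D-E)+(U^{\mathsf T}-U). \tag{B.1}
$$

The first bracket is symmetric and preserves $|A|$. The second is antisymmetric and changes $|A|$ by one. It follows that $J\mathcal L$ is symmetric.

**Lemma 2.** *We have $0\le E\le\alpha D$ and $|\langle\varphi,U\psi\rangle|\le\alpha\|\varphi\|_D\|\psi\|_D$. The same bound holds for $H$ when $\varphi$ and $\psi$ vanish on single sites.*

*Proof.* By the definition of $\alpha$,

$$
\sum_{a,j}\beta_{aj}|u_a||u'_j|\le\alpha\Big(\sum_a\mu_a|u_a|^2\Big)^{1/2}\Big(\sum_j\mu_j|u'_j|^2\Big)^{1/2}. \tag{B.2}
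$$

Taking $u=u'=\mathbf 1_A$ bounds $E$. The summation rule also gives

$$
{\sum_C}'\sum_{j\notin C}\mu_j|\psi(C+j)|^2\le\|\psi\|_D^2. \tag{B.3}
$$

For $U$, fix $A$ and apply (B.2) with $u=\varphi(A)\mathbf 1_A$ and $u'_j=\psi(A+j)\mathbf 1_{j\notin A}$. Then sum over $A$, using Cauchy–Schwarz and (B.3).

For $H$, write

$$
\langle\varphi,H\psi\rangle={\sum_C}'\sum_{a,j\notin C}\beta_{aj}\,\varphi(C+a)\,\psi(C+j),
$$

and argue in the same way. The set $C$ is nonempty here because single sites are excluded. ∎

The antisymmetric part of (B.1) drops out of the real part of the quadratic form. For $\psi$ supported on $|A|\ge2$ we therefore have

$$
\operatorname{Re}\langle\bar\psi,(z-\mathcal L)\psi\rangle\ge(1-\alpha)\|\psi\|_D^2+\operatorname{Re}z\,\langle\bar\psi,\psi\rangle. \tag{B.4}
$$

The form is bounded in the $D$-norm. It is coercive for $\operatorname{Re}z>-z_0$, where $z_0=2(1-\alpha)\min_a\mu_a$.

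The equation for $\varphi^x=x+\psi$ is $(z-\mathcal L)\psi=U^{\mathsf T}x$ on $|A|\ge2$. By the Lax–Milgram theorem it has a unique solution, with or without the truncation (5). The solution is analytic in $z$ and $\lambda$, and so are $\Omega$ and $\Omega_m$. These matrices are symmetric because $J\mathcal L$ is.

### B.2. The saddle point

Let $z\ge0$. On sets with $|A|\ge2$, put $B=z+D+E-H$, so that $B\ge(1-\alpha)D$. Take any $\varphi=x+\psi$, with residual $R$. For a variation $\chi$ supported on sets with $|A|\ge2$ of one parity,

$$
\mathcal F_z[\varphi+\chi]-\mathcal F_z[\varphi]=
\begin{cases}
-2\langle\chi,R_{\rm even}\rangle+\langle\chi,B\chi\rangle,&\chi\text{ even},\\[2pt]
\ \ \,2\langle\chi,R_{\rm odd}\rangle-\langle\chi,B\chi\rangle,&\chi\text{ odd}.
\end{cases} \tag{B.5}
$$

At $\varphi^x$ the residual vanishes. So $\varphi^x$ is a saddle point, with value $x\cdot\Omega x$. This proves the max–min formula.

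Let $\tilde\varphi$ have the even part of $\varphi_m^x$ and the odd part of $\varphi^x$. Applying (B.5) first at $\varphi^x$ and then at $\varphi_m^x$ gives

$$
x\cdot\Omega x\le\mathcal F_z[\tilde\varphi]\le\mathcal F_z[\varphi_m^x]+\frac{\|R^x_{\rm odd}\|_*^2}{1-\alpha}=x\cdot\Omega_m^+x .
$$

Exchanging the two parities gives $\Omega\ge\Omega_m^-$.

### B.3. Decay of the residual

Here $z$ may be complex, with $\operatorname{Re}z\ge0$. For $m=1$ we have $R^x=U^{\mathsf T}x$, so $\|R^x\|_*\le\alpha\|x\|_D$.

For $m\ge2$, write $\varphi_m^x=x+\psi$. Let $t_n$ be the squared $D$-norm of the part of $\psi$ with span greater than $n$. By (B.4) and Lemma 2,

$$
t_1\le\frac{\alpha^2\|x\|_D^2}{(1-\alpha)^2}.
$$

For $2\le n<m$, test the equation with the conjugate of the part of span greater than $n$. The remainder of $\varphi_m^x$ enters only through its layer of span $n$, and only through $H$ and $U^{\mathsf T}$. Hence

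$$
(1-\alpha)t_n\le2\alpha\sqrt{t_n}\,\sqrt{t_{n-1}-t_n},
$$

which gives $t_n\le\theta t_{n-1}$. For the same reason, $\|R^x\|_*\le2\alpha\sqrt{t_{m-1}}$. For every $m\ge1$ we conclude that

$$
\frac{\|R^x\|_*^2}{1-\alpha}\le\Delta_m\|x\|_D^2 .
$$

This completes the proof of Theorem 2(a).

We also need a bilinear version. The difference $\chi=\varphi^x-\varphi_m^x$ solves $(z-\mathcal L)\chi=R^x$ on $|A|\ge2$. Thus $\|\chi\|_D\le\|R^x\|_*/(1-\alpha)$. The symmetry of $J\mathcal L$ gives $x'\cdot(\Omega-\Omega_m)x=\langle JR^{x'},\chi\rangle$. Therefore

$$
|x'\cdot(\Omega-\Omega_m)x|\le\Delta_m\|x'\|_D\|x\|_D. \tag{B.6}
$$

### B.4. The epidemic curve

For $i,j\in F$ and $\operatorname{Re}z>r$, define

$$
G_{ij}(z)=\int_0^\infty e^{-zt}\sum_{\gamma\in\Gamma}\mathbb P(i\in\xi_t^{\gamma j})\,dt .
$$

By self-duality, $G(z)\mathbf 1$ is the Laplace transform of $f$.

The single-site space is finite-dimensional. By Lemma 2 and (B.4), the form of $z-\mathcal L$ on the whole space is therefore bounded and coercive for large $z$. Hence $\mathcal L$ generates a strongly continuous semigroup, whose Laplace transform is the resolvent [21, Chapters VI and IX].

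Its orbits $u_t$ solve (1) componentwise and satisfy $|u_t(A)|^2\le|A|\langle\bar u_t,u_t\rangle$. The function $\sum_\gamma\mathbb P(A\subseteq\xi_t^{\gamma j})$ also solves (1), and is bounded by $\max_af_a(t)$. By Lemma 1 it coincides with the orbit having the same initial value.

Taking the single-site block of the resolvent gives

$$
-\Omega(z)G(z)=I \tag{B.7}
$$

for large $z$. By analytic continuation, (B.7) holds for $\operatorname{Re}z>\max(r,-z_0)$.

Now fix a real $z$ as in Theorem 2(b). For $\operatorname{Re}\zeta\ge z$, the entries of $G(\zeta)$ are bounded in modulus by those of $G(z)$. By (B.6), the matrix $G(\zeta)(\Omega-\Omega_m)(\zeta)$ has $D$-norm at most $g\Delta_m<1$. The Laplace transforms thus satisfy

$$
\hat f^{(m)}=-\Omega_m^{-1}\mathbf 1=[I+G(\Omega-\Omega_m)]^{-1}\hat f .
$$

In particular, the rational function $\hat f^{(m)}$ has no pole in this half-plane. Plancherel's theorem on the line $\operatorname{Re}\zeta=z$ gives Theorem 2(b). ∎

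## Appendix C. The epidemic threshold

### C.1. Proof of Theorem 3(a)

The growth rate $r$ is nondecreasing in $\lambda$ and is an infimum of continuous functions of $\lambda$. Hence $\{r<0\}$ is an interval $[0,\lambda_*)$, on which the infection dies out.

For $\lambda<\lambda_*$ with $\alpha<1$, (B.7) shows that $\Omega(0)$ is invertible. It is symmetric, continuous in $\lambda$, and equal to $-D$ at $\lambda=0$. It is therefore negative definite. If $\alpha\ge1$ at $\lambda_*$, this proves the claim, so assume $\alpha<1$ there.

At $\lambda_*$ we have $r\ge0$, so $\max_af_a(t)\ge1$ for all $t$. By Fatou's lemma, $G(0)$ is unbounded as $\lambda\uparrow\lambda_*$. Hence $\Omega(0)$ is singular at $\lambda_*$.

Next, $r>0$ for every $\lambda>\lambda_*$. Otherwise $r$ would vanish on an interval. At each point of that interval, $G(z)$ would be unbounded as $z\downarrow0$, and (B.7) would force $\det\Omega(0)=0$. This is impossible, because the determinant is analytic in $\lambda$ and nonzero at $\lambda=0$.

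It remains to show that $r>0$ implies survival. For $z>r$, put

$$
Z=\int_0^\infty e^{-zt}|\xi_t|\,dt,\qquad h(A)=\mathbb E[Z\mid\xi_0=A].
$$

Start from a site $a\in F$ that maximizes $h(\{a\})$, and call this maximum $h^*$. Since $\max_if_i(t)\ge e^{rt}$, we have $h^*\ge1/(N(z-r))$.

By additivity, changing one site changes $h$ by at most $h^*$. The martingale

$$
\int_0^te^{-zu}|\xi_u|\,du+e^{-zt}h(\xi_t)
$$

converges to $Z$. Its jumps have size at most $e^{-zt}h^*$ and occur at total rate at most $c|\xi_t|$. Therefore

$$
\operatorname{Var}Z\le c\,h^{*2}\int_0^\infty e^{-2rt}\max_if_i(t)\,dt=c'h^{*2},
$$

where $c'$ is finite and independent of $z$. The Paley–Zygmund inequality gives $\mathbb P(Z\ge h^*/2)\ge1/(4+4c')$.

Let $z\downarrow r$ along a sequence on which $a$ is fixed. Then $h^*\to\infty$, so $\int_0^\infty|\xi_t^a|\,dt=\infty$ with positive probability. This implies survival, and hence $\lambda_*=\lambda_c$. The bounds $\lambda_m^-\le\lambda_c\le\lambda_m^+$ now follow from (8). ∎

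### C.2. Proof of Theorem 3(b)

Fix $x$ with $\|x\|_D=1$. Put $\omega(\lambda)=x\cdot\Omega(0)x$ and $\varphi^x=x+\psi$. The functional is stationary in $\psi$, and $\mathcal L+D$ is proportional to $\lambda$. Thus

$$
\lambda\omega'=\omega+\langle J\varphi^x,D\varphi^x\rangle\ge\omega+1-\|\psi\|_D^2 .
$$

Testing the equation for $\psi$ with $\psi$ itself gives

$$
(1-\alpha)\|\psi\|_D^2\le\langle x,U\psi\rangle=x\cdot\Omega_1(0)x-\omega\le R_0-1-\omega .
$$

Combining the two inequalities, for $\lambda\le\bar\lambda$,

$$
\lambda\omega'\ge\frac{\eta+(2-\alpha)\omega}{1-\alpha}.
$$

In particular, $\lambda\omega'\ge\eta/2$ wherever $\omega\ge-\eta/4$.

By part (a), $\max_x\omega(\lambda_c)=0$. Integrating the last inequality gives

$$
\max_x\omega(\lambda)\le-\min\Big(\frac\eta4,\ \frac\eta2\log\frac{\lambda_c}\lambda\Big)\qquad(\lambda<\lambda_c),
$$

$$
\max_x\omega(\lambda)\ge\frac\eta2\log\frac\lambda{\lambda_c}\qquad(\lambda_c\le\lambda\le\bar\lambda).
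$$

These inequalities prove the sign criterion. The number $\Delta_m$ increases with $\alpha$, so its value at $\bar\lambda$ may be used in (8) for all $\lambda\le\bar\lambda$. The bound on $\lambda_m^\pm$ follows as soon as $\Delta_m<\eta/4$ and $\lambda_ce^{2\Delta_m/\eta}\le\bar\lambda$.

Finally, suppose $\alpha/R_0\le0.3$, and choose $\bar\lambda$ so that $R_0=1.4$. Then $\alpha\le0.42$ and $\eta\ge0.18$. Equation (8) with $m=1$ gives

$$
\max_x\omega(\bar\lambda)\ge0.4-\frac{0.42^2}{0.58}>0 .
$$

By part (a), $\bar\lambda>\lambda_c$. ∎
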